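\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title{Exact Degeneracy of Ordered and Aperiodic Frozen Ground States in Models of the Antiferromagnetic Gadolinium Garnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-field ground states of the classical garnet antiferromagnet with nearest-neighbor exchange $J_1$ and nearest-neighbor dipolar coupling $D$ are determined exactly in two cases. The first is local easy-plane spins with $1/3\le D/J_1\le2$, a range containing the ratios of Gd$_3$Ga$_5$O$_{12}$, Gd$_3$Te$_2$Li$_3$O$_{12}$ and Gd$_3$Al$_5$O$_{12}$. The second is isotropic Heisenberg spins with $D=2J_1$. In both cases a sample of side $L$ has $\exp[\Theta(L^2)]$ ground states, none of which has a soft mode or can be rearranged locally. Some are antiferromagnetic crystals, while others have no magnetic Bragg peaks. Under heat-bath dynamics each stays frozen for a time exponential in $1/T$, uniformly in $L$. Long range order and aperiodic frozen states therefore arise from one garnet Hamiltonian, without quenched disorder. All results are proved analytically. The long range tail of the dipolar interaction is not included.
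\end{abstract}

\maketitle

\section{Introduction}

Antiferromagnetic nearest-neighbor (n.n.) exchange on a network of corner-sharing triangles or tetrahedra leaves classical spins with a macroscopic number of ground states. Weaker interactions then decide what happens at low temperature. In Gd compounds the most important of these is dipolar. On the pyrochlore and kagome lattices it is known to select simple forms of long range order (LRO).\cite{Palmer,Maksymenko} On the garnet lattice its effect has proved much harder to determine.

Gd$_3$Ga$_5$O$_{12}$ (GGG) freezes without an ordering anomaly in the specific heat.\cite{Schiffer} Quilliam \emph{et al.}\cite{Quilliam} found that Gd$_3$Te$_2$Li$_3$O$_{12}$ (GTLG) and Gd$_3$Al$_5$O$_{12}$ (GAG) do show such anomalies, although their couplings are nearly the same. (A later study of GAG found no order.\cite{Florea}) They offered two explanations. Either (i) competing exchange and dipolar forces produce freezing in a clean lattice, probably in a narrow window of $D/J_1$, or (ii) excess Gd is responsible. They noted that (i) had little theoretical support.

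The existing theory of the zero-field dipolar garnet is numerical or approximate. Monte Carlo simulations fail to equilibrate below about 100~mK.\cite{Petrenko} Mean-field theory finds many nearly degenerate modes and predicts incommensurate order.\cite{Yavorskii} Refinements of neutron data reveal a hidden order of ten-spin loops, attributed to antiferromagnetic correlations together with a local planar anisotropy.\cite{Paddison,Jacobsen} Most recently, Zhang, Jeschke and Guterding\cite{Zhang} observed in simulations that adding dipolar forces to the n.n.\ garnet model gaps its low energy modes and freezes a disordered state. To our knowledge, no ground state of a continuous-spin garnet model with both interactions has been established exactly. It has thus been unclear whether frozen states without LRO can be true ground states.

In this article we settle that question for two such models. We find all of their ground states, and show that crystals and states without Bragg peaks are exactly degenerate. We first describe the lattice and the Hamiltonians, then present the results, and finally discuss what they imply for the materials. The longer estimates are given in the Appendix.

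\section{Lattice and Method}

The Gd sites form two hyperkagome nets related by inversion. Nearest neighbors belong to the same net, so it suffices to treat one. Lengths are in units of $a_0/4$, where $a_0$ is the cubic lattice parameter. Let $R_0$ be the identity and $R_k$ the rotation by $\pi$ about the cubic axis $\hat{\vec x}_k$, $k=1,2,3$. Define
\begin{align*}
\vec d_1&=(0,-1,1), & \vec t_1&=(2,-2,-2),\\
\vec d_2&=(1,0,-1), & \vec t_2&=(-2,2,-2),\\
\vec d_3&=(-1,1,0), & \vec t_3&=(-2,-2,2),
\end{align*}
and $\vec d_0=0$. The triangle $(A,\vec n)$, with $A=0,\dots,3$, is centered at $\vec d_A+\sum_k n_k\vec t_k$. Its corner $k$ lies at $R_A\vec d_k/2$ from the center and is shared with a triangle whose matrix is $R_AR_k$. The pairs sharing a corner are
\begin{equation}
(0,\vec n)\sim(k,\vec n),\qquad (1,\vec n)\sim(2,\vec n+\vec e_3),
\label{adj}
\end{equation}
and the cyclic permutations of the second relation, where $\vec e_k$ increases $n_k$ by one. We take each $n_k$ modulo $L$, with $L$ a multiple of 6. The net then has $N=6L^3$ spins.

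At corner $k$ of a triangle of type $A$ we use the orthonormal frame
\begin{equation}
\hat{\vec a}=R_A\hat{\vec x}_k,\quad
\hat{\vec b}=-R_A\frac{\hat{\vec x}_l+\hat{\vec x}_m}{\sqrt2},\quad
\hat{\vec\rho}=\frac{R_A\vec d_k}{\sqrt2},
\end{equation}
where $\{k,l,m\}=\{1,2,3\}$. The spin components in this frame are $(a,b,\rho)$. The other triangle containing the same spin assigns it the components $(a,-b,-\rho)$.

Consequently, any function of a single spin that is odd in $b$ can be added at every corner of every triangle without changing the total energy. We will choose this function so that all triangles can be minimized simultaneously. The general strategy is that of the $m$-potentials of Holsztynski and Slawny.\cite{HS}

\section{Hamiltonians}

We treat the spins as classical unit vectors, measuring energy in units of $S^2$, and take
\begin{equation}
\mathcal H=\sum_{\langle i,j\rangle}\big[(J_1+D)\,\vec S_i\cdot\vec S_j-3D(\vec S_i\cdot\hat{\vec r}_{ij})(\vec S_j\cdot\hat{\vec r}_{ij})\big],
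\label{H}
\end{equation}
with $J_1>0$. This is the Hamiltonian of Ref.~\onlinecite{Quilliam} with the dipolar sum restricted to nearest neighbors. We consider two cases.

\emph{Planar model.} Each spin is perpendicular to the line joining the centers of its two triangles, so that $\rho=0$, and $1/3\le D/J_1\le2$. This idealizes the planar tendency reported in Ref.~\onlinecite{Paddison}. The range contains the ratios\cite{Quilliam} 0.34 (GAG), 0.36 (GTLG) and 0.42 (GGG).

\emph{Heisenberg model.} The spins are unconstrained and $D=2J_1$.

Put $\tau=a+b/\sqrt2$. For corners 1 and 2 of a triangle, $\hat{\vec r}_{12}=R_A(1,1,-2)/\sqrt6$, and
\begin{align*}
\vec S_1\cdot\vec S_2&=\frac{\tau_1\rho_2-\rho_1\tau_2-a_1b_2-b_1a_2}{\sqrt2}+\frac{b_1b_2-\rho_1\rho_2}{2},\\
\vec S_{1,2}\cdot\hat{\vec r}_{12}&=(\tau_{1,2}\mp3\rho_{1,2}/\sqrt2)/\sqrt6 .
\end{align*}
The energy of one triangle is therefore
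\begin{align}
h=\sum_{ij}\Big[&-\frac D2a_ia_j-\frac{2J_1+3D}{2\sqrt2}(a_ib_j+b_ia_j)\nonumber\\
&+\frac{2J_1+D}{4}b_ib_j+\frac{7D-2J_1}{4}\rho_i\rho_j\nonumber\\
&+\frac{2J_1-D}{2\sqrt2}(\tau_i\rho_j-\rho_i\tau_j)\Big].
\label{h}
\end{align}
Here and below, $\sum_{ij}$ runs over $ij=12,23,31$.

\section{Results}

\textbf{\textit{Ground States.}} Call a triangle \emph{ideal}, with sign $\sigma=\pm1$, if two of its spins equal $\sigma\hat{\vec a}$ and the third equals $\sigma\hat{\vec b}$, each in its own frame. There are six such configurations, all of energy
\begin{equation}
h_0=-\sqrt2\,J_1-\tfrac12(1+3\sqrt2)D .
\end{equation}
They do not minimize $h$. The head-to-tail $120^\circ$ state has the lower energy $-\frac32J_1-\frac{15}4D$, but two adjacent triangles cannot both adopt it.

\medskip\noindent\textbf{Theorem 1.} \emph{In both models the ground state energy is}
\begin{equation}
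E_0=-\tfrac13N\big[2\sqrt2\,J_1+(1+3\sqrt2)D\big].
\end{equation}
\emph{The ground states correspond one to one to the assignments of signs $\sigma_v$ to the triangles in which every triangle has exactly one neighbor of opposite sign. The spin shared by $v$ and $w$ is, in the frame of $v$,}
\begin{equation}
\vec S=\tfrac12(\sigma_v+\sigma_w)\hat{\vec a}+\tfrac12(\sigma_v-\sigma_w)\hat{\vec b}.
\label{spin}
\end{equation}
\emph{The Hessian of $\mathcal H$ at any ground state is bounded below by a positive constant independent of the state and of $L$.}

\medskip\noindent\emph{Proof.} Define
\begin{equation}
u(a,b)=\begin{cases}
ab-ab|ab|/(a^2+b^2), & |a|\ge|b|,\\
ab|ab|/(a^2+b^2), & |a|\le|b|,
\end{cases}
\label{u}
\end{equation}
with $u(0,0)=0$, and
\begin{equation}
\mu=\frac{2J_1+3D}{2\sqrt2}-\frac{2J_1+5D}{4}.
\end{equation}
The main step, carried out in parts 1 and 2 of the Appendix, is the three-spin inequality
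\begin{equation}
G\equiv h-h_0+\sum_{k=1}^3\big[Da_kb_k+\mu\,u(a_k,b_k)\big]\ \ge\ c\,d^2 .
\label{key}
\end{equation}
Here $c>0$, and $d$ is the distance to the nearest ideal configuration, at which $G=0$.

The added terms are odd in $b$, so $\sum_vG_v=\mathcal H-\frac23Nh_0=\mathcal H-E_0$. Thus $\mathcal H\ge E_0$, with equality exactly when all triangles are ideal. A shared spin along $\hat{\vec a}$ requires $\sigma_v=\sigma_w$, and one along $\hat{\vec b}$ requires $\sigma_v=-\sigma_w$. This gives the sign rule and Eq.~(\ref{spin}). Solutions of the rule are constructed in Theorem 2. Summing Eq.~(\ref{key}) near a ground state gives the Hessian bound. $\square$

\medskip
In the Heisenberg model the Hessian bound means that harmonic spin waves are gapped in every ground state, periodic or not. The theorem also survives an easy-plane term $\Delta\sum_i\rho_i^2$ of any strength $\Delta\ge0$, since that term is nonnegative and vanishes on these states.

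\textbf{\textit{Order and Its Absence.}} Let $\vec M(\vec Q)=N^{-1}\sum_i\vec S_ie^{i\vec Q\cdot\vec r_i}$, where $\vec Q=(2\pi/a_0)(Q_1,Q_2,Q_3)$ is compatible with the periodic box.

\medskip\noindent\textbf{Theorem 2.} \emph{The ground states of one net have the following properties.}

(a) \emph{Their number is between $2^{L^2/3}$ and $2^{18L^2}$, and any two differ on at least $L/8$ spins.}

(b) \emph{In each of them, $\vec M(\vec Q)=0$ unless one of the four numbers $Q_1\pm Q_2\pm Q_3$ is an odd integer.}

(c) \emph{They include six crystals with propagation vector $(1,0,0)$. They also include states with $\max_{\vec Q}|\vec M(\vec Q)|^2=O(L^{-1}\ln L)$, which have no magnetic Bragg peaks.}

\medskip\noindent\emph{Proof.} The sign rule reads $\sum_{w\sim v}\sigma_w=\sigma_v$. Set $\eta_A(\vec n)=\pm(-1)^{n_1+n_2+n_3}\sigma_{(A,\vec n)}$, with the minus sign for $A=0$ only. The prefactor alternates along every bond in Eq.~(\ref{adj}), so the rule becomes $\eta_v+\sum_{w\sim v}\eta_w=0$. Equivalently,
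\begin{gather}
\eta_0+\eta_1+\eta_2+\eta_3=0,\label{r0}\\
\begin{pmatrix}0&T_3-1&T_2^{-1}-1\\ T_3^{-1}-1&0&T_1-1\\ T_2-1&T_1^{-1}-1&0\end{pmatrix}
\begin{pmatrix}\eta_1\\ \eta_2\\ \eta_3\end{pmatrix}=0,\label{r1}
\end{gather}
where $T_k\eta(\vec n)=\eta(\vec n+\vec e_k)$. The entries commute, and multiplying by the adjugate matrix gives
\begin{equation}
(T_1-1)(T_2-1)(T_3-1)(T_1T_2T_3-1)\,\eta_A=0 .
\label{det}
\end{equation}
A Fourier component of $\sigma$ therefore needs $e^{i\vec Q\cdot\vec t}=-1$ for $\vec t=\vec t_1$, $\vec t_2$, $\vec t_3$ or $\vec t_1+\vec t_2+\vec t_3$. Since Eq.~(\ref{spin}) is linear in $\sigma$, (b) follows.

Equation (\ref{det}) expresses $\eta_A$ at $\vec n+(2,2,2)$ through its values at the other points of $\vec n+\{0,1,2\}^3$. Hence $\eta_1,\eta_2,\eta_3$ are fixed by their values in the at most $6L^2$ cells having some $n_k\in\{0,1\}$. This is the upper bound in (a).

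Next, take a nonzero difference between the $\eta_A$ of two solutions and apply the four factors of Eq.~(\ref{det}) in turn. The last nonzero function obtained is invariant under a translation of order $L$, so its support has at least $L$ points. At most three factors were applied, and each at most doubles the support. The two states thus differ in sign on at least $L/8$ triangles of one type. These triangles share no spins.

For the lower bound, take $\eta_0=-1$ and let $\eta_1,\eta_2,\eta_3$ be invariant under $\vec n\to\vec n+(1,1,1)$. The rule reduces to
\begin{align*}
\eta_1(\vec n)+\eta_2(\vec n)+\eta_3(\vec n)&=1,\\
\eta_1(\vec n)+\eta_2(\vec n+\vec e_3)+\eta_3(\vec n-\vec e_2)&=1 .
\end{align*}
Regard these equations as vertices and the variables as edges. They form an $L\times L$ honeycomb lattice, and the solutions are its dimer coverings, with $\eta=-1$ marking a dimer. The vertices can be partitioned into $L^2/3$ hexagons, each of which can be covered in two ways. This completes (a).

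Finally, for any two sequences $\alpha,\beta$ of $L$ signs,
\begin{equation}
\eta_3=-\eta_0=\alpha(n_3),\qquad \eta_1=-\eta_2=\beta(n_1-n_2)
\label{layers}
\end{equation}
solves Eqs.~(\ref{r0}) and (\ref{r1}). Choose the signs independently at random. By Hoeffding's inequality and a union bound, all $2L$ discrete Fourier sums of $\alpha$ and $\beta$ are $O(\sqrt{L\ln L})$ with probability tending to one. Each Fourier sum of $\sigma$ over one triangle type is zero or, in modulus, $L^2$ times one of these. This gives the bound in (c). The crystals are the six constant solutions of Eq.~(\ref{r0}). $\square$

\medskip
The states (\ref{layers}) consist of two interlocking stacks of ordered layers, each layer having an arbitrary sign. Every moment is fully developed, but the scattering is spread along rods in reciprocal space.

\textbf{\textit{Spin Freezing.}} We now let the spins evolve by heat-bath dynamics at temperature $T$. Each spin is redrawn at unit rate from its conditional Gibbs distribution. We also allow a smooth perturbation $\mathcal H'$ of fixed finite range, whose gradient with respect to any one spin is at most $\epsilon$. It may be random and may couple the two nets.

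Given a ground state $\vec S^0$ of $\mathcal H$, the \emph{cap} of spin $i$ consists of the directions with $\vec S_i\cdot\vec S_i^0>0$ whose component transverse to $\vec S^0_i$ has length at most $\kappa$. Let $\nu$ be the Gibbs measure of $\mathcal H+\mathcal H'$ conditioned on all spins lying in their caps.

\medskip\noindent\textbf{Theorem 3.} \emph{For every sufficiently small $\kappa>0$ there are $\epsilon_0,T_0,c,C>0$, independent of $L$ and $\vec S^0$, with the following property. If $\epsilon\le\epsilon_0$, $T\le T_0$ and the dynamics starts from $\nu$, then the probability that a given spin leaves its cap before time $t$ is at most $C(1+t)^4e^{-c/T}$.}

\medskip
The proof is in part 3 of the Appendix. The aperiodic states thus retain nearly their full moments for times of order $e^{c/5T}$, in arbitrarily large samples. Because a small change of $D$ is an admissible $\mathcal H'$, this holds for Heisenberg spins throughout an open interval around $D/J_1=2$.

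\textbf{\textit{Effect of Further Neighbors.}} An arbitrarily weak coupling suffices to select LRO at $T=0$. Add an antiferromagnetic exchange $J'$ between spins separated by $(\pm1,\pm1,\pm1)a_0/2$. It is minimized when all such pairs are antiparallel. Among the states of Theorem 1, this happens exactly when $\eta$ is independent of $\vec n$. For every $J'>0$, therefore, the ground states of each net are precisely the six crystals. For small $J'$, Theorem 3 shows that all the other patterns remain frozen as long-lived states.

\section{Discussion}

These results bear on both explanations proposed by Quilliam \emph{et al.}\cite{Quilliam}

(i) Competition between exchange and dipolar forces on a perfect garnet lattice can produce frozen states without magnetic Bragg peaks. In the models solved here such states are true ground states. The degeneracy is too small to give an extensive entropy, and no local move connects the states. It resembles that of the plaquette Ising model, a standard example of glassiness without disorder.\cite{Lipowski} Here it arises from bilinear couplings of continuous spins. In the planar model it also requires no fine tuning, since the set of ground states is identical for the $D/J_1$ of all three materials. Within that model this ratio cannot distinguish their ground states, whereas a weak further-neighbor coupling can.

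(ii) Excess Gd is not needed for such states to exist or to be long lived. Our results do not exclude a role for it in deciding which state a real sample adopts.

The limits of the analysis should be kept in view. We have not solved the isotropic model at $D/J_1\simeq0.4$, where the last term of Eq.~(\ref{h}) can tilt spins out of their planes. Nor have we included the dipolar tail, to which the ordering wave vector of GGG is known to be sensitive.\cite{Yavorskii} The wave vectors in Theorem 2 are therefore properties of the models, and not predictions for GGG. Theorem 3 bounds a lifetime. It does not establish an equilibrium glass transition or identify the state reached on cooling.

In conclusion, we have obtained the exact ground state energy and the complete set of ground states for two frustrated dipolar garnet antiferromagnets. Ordered states and frozen states without magnetic Bragg peaks, which experiment finds in different Gd garnets, occur here in the same clean Hamiltonian at exactly the same energy.

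\appendix*
\section{Details of the Proofs}

\subsection{Planar spins}

Write $z_k=a_k+ib_k=e^{i\phi_k}$, $\xi_k=a_k+b_k$ and $\chi_k=a_kb_k=(\xi_k^2-1)/2$. Define real $p,q$ by
\begin{equation}
Z\equiv z_1z_2+z_2z_3+z_3z_1=(1+p)+i(2+q).
\end{equation}
Let $r=\sqrt{p^2+q^2}$, $V=\sum_{ij}(\xi_i-\xi_j)^2$, $P=\sum_k\chi_k$, $U=\sum_ku(a_k,b_k)$ and $x=\frac13\sum_k\xi_k$.

Comparing $|Z|^2=3+2\sum_{ij}(a_ia_j+b_ib_j)$ with $|Z|^2=5+2p+4q+r^2$ gives $\sum_{ij}b_ib_j=q+r^2/4$. Expanding $V$ then gives
\begin{align}
4P&=V+r^2+2p+6q,\label{P}\\
x^2&=1+\tfrac13(p+3q)+\tfrac16r^2+\tfrac1{18}V.\label{x}
\end{align}
Insert these in Eq.~(\ref{h}) and eliminate $p$ with Eq.~(\ref{P}). The result is
\begin{equation}
G=\frac D4V+\frac{2J_1+3D}{16}r^2-\mu(q-U).
\label{G}
\end{equation}
We shall prove that
\begin{equation}
-\tfrac{21}8(r^2+V)\le q-U\le\tfrac54r^2+\tfrac12V.
\label{lemma}
\end{equation}
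Set $J_1=1$. At $D=1/3$ we have $0<\mu<0.144$, so $\frac54\mu<\frac3{16}$ and $\frac12\mu<\frac1{12}$. At $D=2$ we have $\mu=2\sqrt2-3<0$ and $\frac{21}8|\mu|<\frac12$. Hence $G\ge c(r^2+V)$ at both ends of the range. It holds in between because $G$ is affine in $D$.

\emph{Step 1: large $r$ or $V$.} Let $u_1=u-ab/2$. On the unit circle $u_1=\pm(\chi/2-\chi|\chi|)$, so $|u_1|\le1/16$. By Eq.~(\ref{P}),
\[
q-U=\tfrac14(q-p)-\tfrac18(r^2+V)-\textstyle\sum_ku_1(a_k,b_k),
\]
and therefore
\begin{equation}
\big|q-U+\tfrac18(r^2+V)\big|\le r/\sqrt8+\tfrac3{16}.
\label{crude}
\end{equation}
This gives the lower bound in Eq.~(\ref{lemma}) when $r^2+V\ge1/8$.

Put $\Theta=2r^2+V$. Since $r/\sqrt8\le\frac13r^2+\frac3{32}$, the upper bound follows whenever $\frac{25}{24}r^2+\frac58V\ge\frac9{32}$. This is true for $\Theta\ge6/11$, because $\frac{25}{48}\cdot\frac6{11}>\frac9{32}$.

\emph{Step 2: the angles when $\Theta<6/11$.} Equation (\ref{x}) gives $x^2\ge1-\sqrt{10}\,r/3>4/9$, while $|\xi_k-x|\le\sqrt{2V}/3<0.35$. After reversing all spins if necessary, all $\xi_k$ are positive, so $-\pi/4<\phi_k<3\pi/4$. We will repeatedly use $(\xi_i-\xi_j)^2\le2V/3$.

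Suppose that all $\phi_k\le\pi/4$. From $\xi=\sqrt2\cos(\pi/4-\phi)$ we get $|\xi_i-\xi_j|\ge\sqrt2\,[1-\cos(\phi_i-\phi_j)]$. Thus
\[
|Z|^2\ge9-\sqrt2\textstyle\sum_{ij}|\xi_i-\xi_j|\ge9-4\sqrt{V/3}.
\]
Since $|Z|\le\sqrt5+r$, this implies
\[
4\le4\sqrt{V/3}+2\sqrt5\,r+r^2\le\sqrt{46\Theta/3}+\Theta/2<3.2,
\]
a contradiction.

Suppose instead that two angles, $\phi_{1,2}=m\mp\delta$ with $\delta\ge0$, are at least $\pi/4$. The identity
\[
p+iq=2e^{im}\big[z_3\cos\delta-\sin m-i(\cos m-\sin m)\big]
\]
gives $|\xi_3\cos\delta-\cos m|\le r/\sqrt2$. With $m'=m-\pi/4\ge\delta$,
\[
\xi_1\cos\delta=\frac{\cos m'+\cos(m'-2\delta)}{\sqrt2}\ge\cos m+\sin m .
\]
Hence $\sin m\le\sqrt{2V/3}+r/\sqrt2\le\sqrt{11\Theta/12}<1/\sqrt2$. This contradicts $\pi/4\le m<3\pi/4$.

We may therefore label the spins so that $\phi_{1,2}=m\mp\delta$ and $\phi_3=\pi/2-\theta$, with $|m|+|\delta|\le\pi/4$ and $|\theta|\le\pi/4$. Put $g=\sin2m$, $s=\sin^2\delta$ and $W=2-2\cos\delta\cos(m-\theta)$. Then $W\ge s$, $2s\le1-|g|$, and
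\begin{align}
q&=g-W,\nonumber\\
p&=\cos2m-1-2\cos\delta\sin(m-\theta),\nonumber\\
(\xi_1-\xi_2)^2&=4s(1-g),\nonumber\\
\chi_1^2+\chi_2^2&=\tfrac12g^2+2s(1-s)(1-2g^2),\nonumber\\
q-U&=2gs-W+\chi_1|\chi_1|+\chi_2|\chi_2|-\chi_3|\chi_3|.
\label{near}
\end{align}
In particular $V/2\ge3s(1-g)$. We write $g_-=\max(-g,0)$.

\emph{Step 3: the upper bound when $\Theta<6/11$.} If $\theta\ge m$, then $\chi_3\ge g/2$. If $\theta<m$, then $|p|\ge\sqrt2\sin(m-\theta)$, so
\[
g/2-\chi_3=\cos(m+\theta)\sin(m-\theta)\le|p|/\sqrt2 .
\]
In either case $-\chi_3|\chi_3|\le\frac12g_-^2+p^2$. By Eq.~(\ref{near}), it now suffices to show that
\[
K\equiv q^2+W+\tfrac12V-2gs-\chi_1^2-\chi_2^2\ge\tfrac12g_-^2 .
\]
For $g\le0$ this follows from $q^2\ge g^2$, $V/2\ge3s$ and $\chi_1^2+\chi_2^2\le\frac12g^2+2s$. For $g\ge0$ we use
\[
q^2+W=\tfrac34g^2+W(1-g)+(\tfrac12g-W)^2
\]
to obtain
\[
K\ge\tfrac14g^2+2s(1-g)(1-2g)+2s^2(1-2g^2).
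\]
All terms are nonnegative for $g\le1/2$. For $g\ge1/2$, the bounds $2s\le1-g$ and $2g^2-1\le2g-1$ give
\[
K\ge\tfrac1{16}-\tfrac32(1-g)^2(2g-1)\ge\tfrac1{16}-\tfrac1{18}>0 .
\]

\emph{Step 4: the lower bound when $y\equiv r^2+V<1/8$.} Step 2 applies. From $x\le(1+x^2)/2$ and Eq.~(\ref{x}),
\[
\xi_k\le1+\frac{\sqrt{10}}6r+\frac{\sqrt{2V}}3+\frac y{12}\le1+\sqrt{\frac y2}+\frac y{12}<\sqrt{\frac85}.
\]
Thus $\sin2\phi_1$, $\sin2\phi_2$ and $\sin2\theta$ are below $3/5$, and so is $\sin(\phi_i+\theta)$ for $i=1,2$. Now $W=\sum_{i=1,2}[1-\cos(\phi_i-\theta)]$ and
\[
(\xi_i-\xi_3)^2=2[1-\cos(\phi_i-\theta)][1-\sin(\phi_i+\theta)].
\]
Together with $2g_-s\le(\xi_1-\xi_2)^2/4$, this gives $W+2g_-s\le\frac54V$. Equation (\ref{P}) gives $P^2\le5r^2+y/64$, so
\[
\textstyle\sum_k\chi_k^2=\frac13P^2+\frac13\sum_{ij}(\chi_i-\chi_j)^2\le\frac53r^2+\frac8{15}V+\frac1{192}y .
\]
By Eq.~(\ref{near}), $U-q\le2y$. This completes the proof of Eq.~(\ref{lemma}).

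If $r=V=0$, Step 2 gives $\phi_1=\phi_2=\theta$, and $P=0$ forces $\theta=0$. The triangle is then ideal. Near this point, $\xi_1-\xi_3$, $\xi_2-\xi_3$ and $q$ have the independent linear parts $\phi_1-\theta$, $\phi_2-\theta$ and $\phi_1+\phi_2$. So $r^2+V$ grows quadratically, and compactness gives Eq.~(\ref{key}).

\subsection{Heisenberg spins}

Set $J_1=1$, $D=2$ and $\zeta=a-b$. The last term of Eq.~(\ref{h}) vanishes, and $3\sum_{ij}\rho_i\rho_j\ge-\frac32\sum_k(1-|z_k|^2)$. Hence $2G\ge\Phi$, where
\begin{align}
\Phi={}&8\sqrt2-7+\sum_{ij}\big[2\sqrt2(\zeta_i\zeta_j-\xi_i\xi_j)-\xi_i\zeta_j-\zeta_i\xi_j\big]\nonumber\\
&+\sum_k\big[\lambda_+\xi_k^2+\lambda_-\zeta_k^2+2\mu\,u_1(a_k,b_k)\big],
\end{align}
$\lambda_+=(7+2\sqrt2)/4$ and $\lambda_-=(5-2\sqrt2)/4$. Equality holds for planar spins. We minimize $\Phi$ over the three discs $\xi_k^2+\zeta_k^2\le2$. The minimum is at most zero, the value on ideal triangles.

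Write $u_1=|z|^2f(\phi)$ and let $\chi=\frac12\sin2\phi$. The function $f$ is continuously differentiable, with $|f|\le\frac1{16}$ and
\begin{align*}
|f'|&=\big|\tfrac12-2|\chi|\big|\sqrt{1-4\chi^2},\\
|f''|&=\big|16\chi^2-2|\chi|-2\big|\le\tfrac{33}{16},
\end{align*}
the latter holding except at finitely many angles. Also $4f^2+f'^2\le\chi^2+\frac14(1-4\chi^2)=\frac14$. In polar axes the Hessian of $u_1$ has diagonal entries $2f$ and $2f+f''$ and off-diagonal entry $f'$, so its norm is below 3. In the variables $(\xi,\zeta)$, the gradient of $u_1$ is therefore bounded by $1/\sqrt8$ on the disc and has Lipschitz constant at most $3/2$.

\emph{Two or more spins inside their discs.} Vary two of them by $\delta\zeta_i=-\delta\zeta_j$. The second derivative of $\Phi$ along this line is at most $4\lambda_--4\sqrt2+6|\mu|<0$. Such a point is not a minimum.

\emph{Exactly one spin inside its disc.} Let it be spin 3, and write
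\[
(X,Y)=(\xi_1+\xi_2,\zeta_1+\zeta_2)=\ell(\cos\omega,\sin\omega).
\]
Since spins 1 and 2 have equal length, their difference is $\pm\sqrt{8-\ell^2}\,(-\sin\omega,\cos\omega)$. Without the $u_1$ terms, $\Phi$ would be minimized over spin 3 at
\[
\xi_*=\frac{2\sqrt2X+Y}{2\lambda_+},\qquad \zeta_*=\frac{X-2\sqrt2Y}{2\lambda_-}.
\]
Stationarity of $\Phi$ places $(\xi_3,\zeta_3)$ within $|\mu|/(\sqrt8\lambda_-)<0.112$ of this point. Hence $\xi_*^2+\zeta_*^2<7/3$. Completing the square and using $|u_1|\le1/16$,
\begin{align*}
\Phi\ge{}&8\sqrt2-7-\tfrac38|\mu|+(5-6\sqrt2)\cos^2\omega\\
&-4\sin\omega\cos\omega+(7+6\sqrt2)\sin^2\omega\\
&+\tfrac12(\lambda_+-\lambda_-)(X^2-Y^2)-\lambda_+\xi_*^2-\lambda_-\zeta_*^2 .
\end{align*}
Write the right side as $F_1-\ell^2F_2$, and write $\xi_*^2+\zeta_*^2=\ell^2F_3$. With $t=\tan\omega$, and coefficients rounded to four decimals,
\begin{align*}
F_1/\cos^2\omega&=0.7641-4t+19.7346\,t^2,\\
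F_2/\cos^2\omega&=0.3174-2.0294\,t+4.7428\,t^2,\\
F_3/\cos^2\omega&=1.1795-4.5640\,t+6.8272\,t^2 .
\end{align*}
Both $F_2$ and $F_3$ are positive, so $F_3\Phi\ge F_1F_3-\frac73F_2$. Dividing the last expression by $\cos^4\omega$ gives
\begin{align*}
&0.161-3.470\,t+34.94\,t^2-112.64\,t^3+123.67\,t^4\\
&\quad=(0.39-4.45\,t+9t^2)^2+(0.009+0.001\,t+1.12\,t^2)\\
&\qquad+t^2(7-32.54\,t+42.67\,t^2).
\end{align*}
The last two quadratics have negative discriminants, by margins far larger than the rounding. The case $\cos\omega=0$ is covered by the positive leading coefficient. So $\Phi>0$, and this point is not a global minimum either.

All global minima of $\Phi$ are therefore planar. By part 1 they are the ideal triangles, and $\Phi$ grows quadratically in planar directions. At an ideal triangle, $\partial\Phi/\partial|z_k|$ equals $4-4\sqrt2$ for a spin along $\hat{\vec a}$ and $6-8\sqrt2$ for the spin along $\hat{\vec b}$. Both are negative, and $1-|z_k|\ge\rho_k^2/2$. Thus $\Phi$ also grows quadratically in $\rho_k$, and compactness gives Eq.~(\ref{key}).

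\subsection{Lifetime of the frozen states}

Constants in this part do not depend on $L$, $\vec S^0$ or $T$.

\emph{Fluctuations under $\nu$.} Let $\vec y_i$ be the component of $\vec S_i$ transverse to $\vec S^0_i$. Fix a site $j$, and put $w_i=e^{-\gamma|\vec r_i-\vec r_j|}$ and $F=\sum_iw_i|\vec y_i|^2$. The Hessian of $\mathcal H$ is bounded, of finite range and uniformly positive. As in the argument of Combes and Thomas,\cite{CT} conjugating it by $\sqrt{w_i}$ changes it by $O(\gamma)$. In the sum below, anharmonic terms contribute $O(\kappa F)$ and $\mathcal H'$ contributes $O(\epsilon\sqrt F)$. For small fixed $\gamma$ and $\kappa$, therefore,
\[
\textstyle\sum_iw_i\,\vec y_i\cdot\nabla_i(\mathcal H+\mathcal H')\ge c_1F-C\epsilon^2
\]
throughout the caps, with $c_1>0$.

Multiply the vector field $(w_i\vec y_i)$ by $e^{\lambda F}$ and by the density of $\nu$, which includes the factors $(1-|\vec y_i|^2)^{-1/2}$. The flux out of the product of caps is nonnegative, so the divergence theorem gives
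\[
\big\langle e^{\lambda F}\big[C+2\lambda F-(c_1F-C\epsilon^2)/T\big]\big\rangle_\nu\ge0 .
\]
With $\lambda=c_1/4T$ this reads $\langle e^{\lambda F}(F-F_0)\rangle_\nu\le0$, where $F_0=2C(T+\epsilon^2)/c_1$. The region $F<F_0$ contributes at least $-F_0e^{\lambda F_0}$ to this average. Since $F\ge|\vec y_j|^2$, it follows that
\begin{equation}
\nu(|\vec y_j|>\kappa')\le e^{-\lambda\kappa'^2/2}\quad\text{whenever }\kappa'^2\ge2F_0.
\label{tail}
\end{equation}

\emph{Escapes.} If all other spins are at $\vec S^0$, the value of $\mathcal H$ is linear in $\vec S_j$. By Theorem 1 the local field is parallel to $\vec S_j^0$ and bounded below. Leaving the cap then costs at least $c\kappa^2$. Choose $\kappa'$ small enough, and then $\epsilon_0$ and $T_0$ small enough, that Eq.~(\ref{tail}) applies and that half of this cost remains when the spins interacting with $j$ have $|\vec y_i|\le\kappa'$. A heat-bath update of $j$ from a configuration drawn from $\nu$ then falls outside the cap with probability at most $Ce^{-c/T}$. Call this event an escape.

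\emph{Coupling.} Consider the restricted dynamics in which an update is redrawn after an escape until it falls in the cap. It leaves $\nu$ invariant, so escapes occur at mean rate at most $Ce^{-c/T}$ per site. Run it together with the true dynamics from the same initial state. Use the same update times, and the same first draw whenever the interacting neighbors agree.

Spin $i$ can leave its cap only if some escape is joined to $i$ by a time-ordered chain of updates on interacting sites. The probability of an escape within $R$ interaction steps of $i$ before time $t$ is at most $CR^3te^{-c/T}$. If each spin interacts with at most $z$ others, the probability of a chain arriving from farther away is at most $(zt)^R/R!$. This is at most $e^{-R}$ for $R\ge e^2zt$. Taking $R=\lceil e^2zt+1/T\rceil$ and reducing $c$ proves Theorem 3.

\end{document}
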